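\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage{times}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}

\newtheorem{Th}{Theorem}[section]
\newtheorem{df}[Th]{Definition}
\newtheorem{pro}[Th]{Proposition}
\newtheorem{lem}[Th]{Lemma}
\theoremstyle{definition}
\newtheorem{rms}[Th]{Remarks}
\numberwithin{equation}{section}

\begin{document}

\title{\textbf{Wolff potential estimates under generalized Orlicz growth\\ by iteration of the flux}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract.} We give a short proof of the two-sided Wolff potential estimate of Benyaiche and Khlifi for supersolutions of equations with generalized Orlicz growth. The proof follows one quantity, the integral of the flux over a superlevel set, and rests on the classical Sobolev--Poincar\'e inequality. It quotes no Harnack inequality, solves no auxiliary Dirichlet problem, and does not require the operator to be monotone.

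\medskip
\noindent\textbf{\textit{Keywords.}} Wolff potential $\cdot$ Generalized Orlicz growth $\cdot$ Supersolutions $\cdot$ Truncations

\medskip
\noindent\textbf{\textit{Mathematics Subject Classification.}} 31C45 $\cdot$ 31C15 $\cdot$ 35J62

\section{Introduction}

Consider a nonnegative supersolution $u$ of
\begin{equation}\label{eq}
-\operatorname{div}\A(x,\nabla u)=0
\end{equation}
in a bounded domain $\Omega\subset\R^n$, $n\ge2$, where $\A(x,\xi)\cdot\xi$ is comparable to a generalized $\Phi$-function $G(x,|\xi|)$. The distribution $\mu=-\operatorname{div}\A(x,\nabla u)$ is a nonnegative Radon measure, and one would like to recover the size of $u$ from it. For the Laplacian, the Riesz decomposition does this. For $G(x,t)=t^p$, Kilpel\"ainen and Mal\'y \cite{KM92,KM94} bounded $u$ from both sides by the Wolff potential of $\mu$. In terms of the derivative $g(x,\cdot)$ of $G(x,\cdot)$, this potential is
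\begin{equation}
W^\mu_{G(\cdot)}(x,R)=\int_0^R g^{-1}\Big(x,\frac{\mu(B(x,t))}{t^{n-1}}\Big)\dt .
\end{equation}

Trudinger and Wang \cite{TW} found a second proof, through Poisson modification. Korte and Kuusi \cite{KK} and Hara \cite{Hara} continued in that direction, and Kuusi and Mingione \cite{KuMi} argued by comparison with solutions of the homogeneous equation. Variable exponent growth is treated in \cite{LMM}, and Orlicz growth in \cite{CGZ,Maly}.

For generalized Orlicz growth the estimate is due to Benyaiche and Khlifi \cite[Theorem 1.1]{BK}, and we know of no other proof in this generality. The purpose of this paper is to give a simpler one. The hypotheses are recalled in Sections 2 and 3. Infima of $u$ are essential infima, and $u(x_0)$ is the value of the usual lower semicontinuous representative (see Remarks \ref{rem}):
\begin{equation}\label{rep}
u(x_0)=\lim_{r\to0}\ \inf_{B(x_0,r)}u .
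\end{equation}

\begin{Th}\label{main}
Let $G(\cdot)\in\Phi(\Omega)$ satisfy $(SC)$ and $(A_0)$. Let $u\ge0$ be a supersolution of \eqref{eq} in $B_{2R}=B(x_0,2R)\subset\Omega$, with associated measure $\mu$. Suppose that we are in one of the following cases:
\begin{enumerate}
\item[(1)] $\|u\|_{L^s(B_{2R})}\le d$ for some $s>\max\{\frac n{g_0},1\}(g^0-g_0)$, and $(A_{1,s_*})$ holds with $s_*=\frac{ns}{n+s}$;
\item[(2)] $\|u\|_{W^{1,G(\cdot)}(B_{2R})}\le d$, $(A_1)$ holds, and $g^0<\frac{ng_0}{n-g_0}$ if $g_0<n$.
\end{enumerate}
Then
\begin{equation}
\frac1C\,W^\mu_{G(\cdot)}(x_0,R)-2R\le u(x_0)\le C\Big(R+\inf_{B(x_0,R)}u+W^\mu_{G(\cdot)}(x_0,2R)\Big),
\end{equation}
where $C$ depends only on $n$, $d$, the constants in the conditions on $G$ and $\A$, and, in case (1), on $s$. The value $s=\infty$, with $s_*=n$, is allowed.
\end{Th}

The proof in \cite{BK} replaces $u$ by a solution on an annulus at every scale and iterates Lorentz norms. It relies on existence theory, the comparison principle, local boundedness of solutions, and the weak Harnack inequality for unbounded supersolutions \cite{BHHK}. We use none of these.

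Instead we iterate the integral of the flux $|\A(x,\nabla u)|$ over a set $\{u>l\}$. When the equation is tested with a truncation of $(u-l)^+$ times a cut-off function, this integral is the only error term besides $\mu$. The resulting energy bound makes the flux equi-integrable. Hence the flux integral becomes small once $l$ is raised by an explicit amount, and the step can be repeated on the ball of half the radius. Adding up the increments of $l$ produces the Wolff potential. Applied to $-u$, the same iteration bounds $u$ from below, so no separate De Giorgi or Moser iteration is needed.

Several ingredients are known. Choosing one level for each dyadic ball is the idea of \cite{KM94}. The passage from energies of truncations to weak-type gradient bounds comes from \cite{B6,BG}. Applying the Sobolev inequality to the lower envelope of $G$ composed with a truncation is taken from \cite{BK}; see also \cite{Hara}. We also use Moser's logarithmic estimate \cite{Moser}, an absorption argument of Simon \cite{Simon}, and a standard mollification argument (compare \cite{BGS,HH}). Our contribution is the flux iteration and its use for both $u$ and $-u$.

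Section 2 fixes the conditions on $G$. Section 3 introduces the equation and proves two lemmas that handle the dependence on $x$. Section 4 contains the iteration and its consequences, and Section 5 deduces the two potential bounds.

\section{Preliminaries}

Balls are open, and $cB$ is the ball concentric with $B$ whose radius is $c$ times as large. The letter $C$ denotes constants with the dependence described in Theorem \ref{main}; subscripts indicate further dependence. A cut-off function between concentric balls $B\subset cB$, with $B$ of radius $r$, is an $\eta\in C_0^\infty(cB)$ with $0\le\eta\le1$, $\eta=1$ on $B$ and $|\nabla\eta|\le 2/((c-1)r)$.

\begin{df}
We write $G(\cdot)\in\Phi(\Omega)$ if $G(x,t)$ is measurable in $x\in\Omega$, is convex and increasing in $t\ge0$, vanishes at $t=0$, and tends to $\infty$ with $t$.
\end{df}

Let $g(x,\cdot)$ be the right derivative of $G(x,\cdot)$, and set $g^{-1}(x,M)=\sup\{t\ge0:g(x,t)\le M\}$. For a ball $B\subset\Omega$ put $G_B^+(t)=\sup_{x\in B}G(x,t)$ and $G_B^-(t)=\inf_{x\in B}G(x,t)$. The conditions in Theorem \ref{main} are as follows, where $B$ is any ball of radius $r<1$.
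\begin{itemize}
\item[] $(SC)$\quad $1<g_0\le tg(x,t)/G(x,t)\le g^0<\infty$ for $t>0$.
\item[] $(A_0)$\quad $c_0^{-1}\le G(x,1)\le c_0$.
\item[] $(A_1)$\quad $G^+_B(t)\le CG^-_B(t)$ whenever $1\le G_B^-(t)\le r^{-n}$.
\item[] $(A_{1,s})$\quad $G^+_B(t)\le CG^-_B(t)$ whenever $1\le t^s\le r^{-n}$.
\end{itemize}
The potential evaluates $G$ at the single point $x_0$, so the conditions are understood pointwise. An exceptional null set not containing $x_0$ is harmless: one omits it in the definition of $G_B^\pm$.

The space $W^{1,G(\cdot)}$ consists of the weakly differentiable $f$ for which $\|f\|_{G(\cdot)}+\|\nabla f\|_{G(\cdot)}$ is finite, where $\|f\|_{G(\cdot)}=\inf\{\lambda>0:\int G(x,|f|/\lambda)\dx\le1\}$.

We abbreviate
\[
p=g_0,\qquad q=g^0,\qquad h(x,t)=G(x,t)/t,\qquad h_B^\pm(t)=G_B^\pm(t)/t ,
\]
with the value $0$ at $t=0$. By $(SC)$, we have $ph\le g\le qh$ and
\begin{equation}\label{pow}
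c^{p-1}h(x,t)\le h(x,ct)\le c^{q-1}h(x,t)\qquad(c\ge1).
\end{equation}
The functions $h_B^\pm$ also satisfy \eqref{pow}. Thus each $\phi\in\{h(x,\cdot),h_B^+,h_B^-\}$ is an increasing bijection of $[0,\infty)$, locally Lipschitz on $(0,\infty)$, with $(p-1)\phi\le t\phi'\le(q-1)\phi$ a.e. We use \eqref{pow} without comment to move constants through these functions and their inverses. In particular, $g^{-1}(x,\cdot)$ and $h^{-1}(x,\cdot)$ are comparable.

For $x\in B$, $b\ge0$, $t>0$ and $1\le\gamma\le p$, distinguishing $b\le t$ from $b>t$ gives
\begin{align}
h(x,b)&\le h(x,t)+G(x,b)/t,\label{Y1}\\
(b/t)^\gamma&\le1+G(x,b)/G_B^-(t).\label{Y2}
\end{align}

Finally, we recall the Sobolev--Poincar\'e inequality. Let $\gamma,\kappa\in[1,\infty)$ with $1/\kappa\ge1-\gamma/n$. If $B$ has radius $r$ and $f\in W^{1,\gamma}(B)$ vanishes on a set of measure at least $\delta|B|$, then
\begin{equation}\label{SP}
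\Big(\fint_B|f|^{\gamma\kappa}\dx\Big)^{1/\kappa}\le C(n,\gamma,\kappa,\delta)\,r^\gamma\fint_B|\nabla f|^\gamma\dx .
\end{equation}

\section{Quasilinear elliptic equations}

We assume only that $\A:\Omega\times\R^n\to\R^n$ is a Carath\'eodory function and that, for some $c_1,c_2>0$,
\[
\A(x,\xi)\cdot\xi\ge c_1g(x,|\xi|)|\xi|,\qquad|\A(x,\xi)|\le c_2g(x,|\xi|).
\]

\begin{df}
A function $u\in W^{1,G(\cdot)}(B_{2R})$ is a supersolution of \eqref{eq} if the functional $\varphi\mapsto\int\A(x,\nabla u)\cdot\nabla\varphi\dx$ is nonnegative on nonnegative $\varphi\in C_0^\infty(B_{2R})$. The associated measure $\mu$ is the Radon measure representing this functional.
\end{df}

From now on the hypotheses of Theorem \ref{main} are in force. We call
\[
F=h(x,|\nabla u|)\qquad\text{and}\qquad\E=G(x,|\nabla u|)=F|\nabla u|
\]
the flux and the energy density. Both belong to $L^1(B_{2R})$, and
\begin{equation}\label{str}
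\A(x,\nabla u)\cdot\nabla u\ge c_1\E,\qquad|\A(x,\nabla u)|\le CF .
\end{equation}

For a ball $B\subset B_{2R}$ of radius $r$, put
\[
T_B=\max\{1,r^{-1-n/s}\}\ \text{ in case (1)},\qquad T_B=\max\{1,(G_B^-)^{-1}(r^{-n})\}\ \text{ in case (2)}.
\]
Below this threshold the dependence on $x$ can be ignored: for every $L\ge1$,
\begin{equation}\label{good}
G_B^+(t)\le C_L\,G_B^-(t)\qquad\text{for }1\le t\le LT_B .
\end{equation}
Indeed, by \eqref{pow} we may take $L=1$. If $r\ge1$ or $G_B^-(t)<1$ or $T_B=1$, then $t\le C$ and $(A_0)$ suffices. Otherwise \eqref{good} is $(A_{1,s_*})$ or $(A_1)$. Moreover, the bounds on $u$ give
\begin{align}
&\text{case (1):}\quad k\delta^{1/s}\le CT_B\quad\text{if }\ |B\cap\{u\ge kr\}|\ge\delta|B|>0,\label{one}\\
&\text{case (2):}\quad\int_B\E\dx\le Cr^nG_B^-(T_B).\label{two}
\end{align}
The first is Chebyshev's inequality. The second holds because $\int_B\E\dx\le C$ and $r^nG_B^-(T_B)\ge1$.

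\begin{lem}\label{test}
Let $\varphi\in W^{1,G(\cdot)}(B)$ have compact support in a ball $B\subset B_{2R}$, and let $0\le\varphi\le k$. Then
\[
0\le\int_B\A(x,\nabla u)\cdot\nabla\varphi\dx\le k\mu(B).
\]
\end{lem}

\begin{proof}
The inequalities hold for the mollifications $\varphi_\varepsilon$ with $\varepsilon$ small. Fix $x$ with $t=|\nabla\varphi_\varepsilon(x)|>0$, and let $B'=B(x,\varepsilon)$. Then $t\le ck/\varepsilon$ and $t\le c\fint_{B'}|\nabla\varphi|$, where $c=c(n)$. Averaging \eqref{Y2}, with $\gamma=1$, $b=|\nabla\varphi|$ and $t/(2c)$ in place of $t$, we get
\[
G_{B'}^-\Big(\frac t{2c}\Big)\le f_\varepsilon(x):=\fint_{B'}G(y,|\nabla\varphi|)\,\mathrm{d}y\le C_\varphi\varepsilon^{-n}.
\]
So $t\le C_{\varphi,k}T_{B'}$ in both cases, and \eqref{good} gives $G(x,t)\le C_{\varphi,k}(1+f_\varepsilon(x))$. By \eqref{Y1}, $F|\nabla\varphi_\varepsilon|\le\E+C_{\varphi,k}(1+f_\varepsilon)$, and the right side converges in $L^1(B)$. Since $\nabla\varphi_\varepsilon\to\nabla\varphi$ a.e., Vitali's convergence theorem lets us pass to the limit.
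\end{proof}

The restrictions on $s$ and $g^0$ are needed only in the next lemma. They allow us to fix $\kappa\in(1,\infty)$ with $1/\kappa\ge1-p/n$ such that
\begin{equation}\label{chi}
\frac1\chi:=\frac1\kappa+\frac{q-p}s<1,\qquad\text{where }s:=p\kappa\text{ in case (2)}.
\end{equation}
Take $\kappa=n/(n-p)$ if $p<n$, and $\kappa$ large otherwise.

\begin{lem}\label{sob}
Let $z=u$ or $z=-u$, and suppose that $z\le l$ on at least half of a ball $B\subset B_{2R}$ of radius $r$. Let $k\ge1$ and $\delta=|B\cap\{z\ge l+kr\}|/|B|$. Then
\[
G_B^+(k)\,\delta^{1/\chi}\le CI,\qquad\text{where }I=r^{-n}\int_{B\cap\{l<z<l+kr\}}\E\dx .
\]
\end{lem}

\begin{proof}
We omit the subscript $B$ and assume $\delta>0$. Put $v=\min\{(z-l)^+/r,k\}$ and $f=G^-(v)^{1/p}$. The gradient of $f$ vanishes a.e.\ outside $\{0<v<k\}$. On that set, the chain rule and \eqref{Y2} with $t=\varepsilon v$, $0<\varepsilon<1$, give
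\[
r^p|\nabla f|^p\le CG^-(v)\Big(\frac{|\nabla u|}v\Big)^p\le C\varepsilon^pf^p+C\varepsilon^{p-q}\E .
\]
Apply \eqref{SP} with $\gamma=p$, and absorb the term $f^p$ by taking $\varepsilon$ small. We obtain
\begin{equation}\label{minus}
G^-(k)\,\delta^{1/\kappa}\le\Big(\fint_Bf^{p\kappa}\dx\Big)^{1/\kappa}\le CI .
\end{equation}

Next, $k\delta^{1/s}\le CT$. In case (1), the sets $\{z\le l\}$ and $\{z\ge l+kr\}$ each have measure at least $\delta|B|$ in $B$. Since $u\ge0$, we have $u\ge kr$ on one of them, and \eqref{one} applies. In case (2), \eqref{minus} and \eqref{two} give $G^-(k\delta^{1/s})\le\delta^{1/\kappa}G^-(k)\le CG^-(T)$.

Thus \eqref{good} applies at $t=\max\{1,k\delta^{1/s}\}\le k$, and
\[
\frac{G^+(k)}{G^-(k)}\le\Big(\frac kt\Big)^{q-p}\,\frac{G^+(t)}{G^-(t)}\le C\delta^{-(q-p)/s}.
\]
Together with \eqref{minus} and \eqref{chi}, this is the assertion.
\end{proof}

\section{Estimates of the flux}

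\subsection{The iteration}

Let $(z,\nu)$ stand for either of the pairs $(u,\mu)$ and $(-u,0)$.

\begin{df}
Let $B$ be a ball of radius $r$ with $2B\subset B_{2R}$, let $l\in\R$ and $M\ge1$. The triple $(B,l,M)$ is admissible for $z$ if
\[
|B\cap\{z>l\}|\le\tfrac12|B|,\qquad\int_{\frac54B\cap\{z>l\}}F\dx\le Mr^n,\qquad\nu(\tfrac54B)\le Mr^{n-1}.
\]
\end{df}

\begin{lem}\label{key}
There is $\sigma=\sigma(\chi,q)>0$ such that every admissible triple has the following properties.
\begin{enumerate}
\item[(a)] If $N\ge1$ and $h_B^+(k)\ge NM$, then $|B\cap\{z\ge l+kr\}|\le CN^{-\chi}|B|$.
\item[(b)] $\displaystyle\int_DF\dx\le C\Big(\frac{|D|}{|B|}\Big)^\sigma Mr^n$ for every measurable $D\subset B\cap\{z>l\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k>0$, let $\eta$ be a cut-off function between $B$ and $\frac54B$, and put $\varphi=\eta\min\{(z-l)^+,kr\}$. For $z=\pm u$, Lemma \ref{test} gives $\pm\int\A(x,\nabla u)\cdot\nabla\varphi\dx\le kr\,\nu(\frac54B)$. Hence, by \eqref{str},
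\begin{equation}\label{trunc}
c_1\int_{B\cap\{l<z<l+kr\}}\E\dx\le kr\,\nu(\tfrac54B)+Ck\int_{\frac54B\cap\{z>l\}}F\dx\le CkMr^n .
\end{equation}
If $k\ge1$, (a) follows from Lemma \ref{sob}. If $k<1$, then $N\le c_0$ and (a) is trivial.

For (b), write $\chi=1+\beta q$ with $\beta>0$. Given $N\ge1$, choose $k$ with $h_B^+(k)=NM$. At a point of $B$ where $F>N^{\chi-\beta}M$, \eqref{pow} forces $|\nabla u|>N^\beta k$, and so $\E>N^\chi kM$. Use (a) where $z\ge l+kr$, and Chebyshev's inequality with \eqref{trunc} where $l<z<l+kr$. This gives
\[
|B\cap\{z>l\}\cap\{F>N^{\chi-\beta}M\}|\le CN^{-\chi}|B|\qquad(N\ge1).
\]
Integrating this bound on the distribution function, we find
\[
\int_DF\dx\le N^{\chi-\beta}M|D|+CN^{-\beta}M|B|\qquad(N\ge1).
\]
For $|D|>0$, the choice $N^\chi=|B|/|D|$ proves (b) with $\sigma=\beta/\chi$.
\end{proof}

\begin{pro}\label{iter}
If $(B(y,r),l,M)$ is admissible for $z$, then
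\[
z\le l+Cr\,h^{-1}(y,M)+CW^\nu_{G(\cdot)}(y,2r)
\]
on at least half of each ball $B(y,2^{-j}r)$, $j\ge0$.
\end{pro}

\begin{proof}
Put $r_j=2^{-j}r$, $B_j=B(y,r_j)$ and $\nu_j=r_j^{1-n}\nu(\frac54B_j)$. For a constant $N\ge1$, define
\[
M_j=\max\{M,\nu_0,\dots,\nu_j\},\qquad l_0=l,\qquad l_{j+1}=l_j+r_j\,h^{-1}(y,NM_j).
\]
The triple $(B_0,l_0,M_0)$ is admissible. If $(B_j,l_j,M_j)$ is admissible, then by Lemma \ref{key} the set $D=B_j\cap\{z>l_{j+1}\}$ satisfies
\[
|D|\le CN^{-\chi}|B_j|\le\tfrac12|B_{j+1}|,\qquad\int_DF\dx\le CN^{-\chi\sigma}M_jr_j^n\le M_{j+1}r_{j+1}^n,
\]
provided $N$ is fixed large enough, independently of $j$. As $\frac54B_{j+1}\subset B_j$, the next triple is admissible too. By induction, $z\le l_j$ on at least half of $B_j$ for every $j$.

Bounding the maximum by a sum and using $\sum_{j\ge i}r_j=2r_i$, we get
\[
\sup_jl_j-l\le C\sum_{j\ge0}r_j\,h^{-1}(y,M_j)\le Cr\,h^{-1}(y,M)+C\sum_{i\ge0}r_i\,h^{-1}(y,\nu_i).
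\]
The $i$-th term of the last sum is at most $C\int_{5r_i/4}^{2r_i}g^{-1}\big(y,t^{1-n}\nu(B(y,t))\big)\dt$, and these intervals are disjoint.
\end{proof}

\subsection{Control by the infimum}

It remains to find an admissible triple whose $l$ and $M$ are controlled by the infimum of $u$. In this subsection $B$ is a ball of radius $r$ with $2B\subset B_{2R}$, and $a$ is a constant with $0\le a\le\inf_{2B}u$. We set
\[
w_B=1+\frac{u-a}r,\qquad\lambda_B=\inf_Bw_B\ge1 .
\]
Part (b) of the next lemma is a growth lemma of De Giorgi type; compare \cite{BHHK,SSY}. Here it is deduced from Proposition \ref{iter} for $z=-u$.

\begin{lem}\label{grow}
{\upshape(a)} $\displaystyle\int_{\frac32B}\frac{\E}{G_{2B}^+(w_B)}\dx\le Cr^n$.

\noindent{\upshape(b)} For every $\delta\in(0,1)$ there is a constant $C_\delta$ such that $|\frac32B\cap\{w_B>C_\delta\lambda_B\}|<\delta|B|$.
\end{lem}

\begin{proof}
Write $w=w_B$, and take $G^\pm$, $h^\pm$ and $T$ with respect to $2B$.

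(a) Let $\eta$ be a cut-off function between $\frac32B$ and $2B$. On $[1,\infty)$ the function $1/h^+$ is bounded and Lipschitz, with derivative at most $-(p-1)/G^+$. Apply Lemma \ref{test} to $\eta^q/h^+(w)$, and then \eqref{Y1} with $t=w/(\tau\eta)$, $0<\tau<1$, where $\eta>0$:
\[
\int_{2B}\frac{\eta^q\E}{G^+(w)}\dx\le C\int_{2B}\frac{\eta^{q-1}F}{h^+(w)}\dx\le C\tau^{1-q}r^n+C\tau\int_{2B}\frac{\eta^q\E}{G^+(w)}\dx .
\]
For small $\tau$ the last term is absorbed.

(b) Here constants may depend on $\delta$. Suppose that $K\ge1$ and $|\frac32B\cap\{w\ge K\}|\ge\delta|B|$. We must show that $K\le C\lambda_B$. Let $\varepsilon\in(0,1)$ be a small constant to be fixed below, and put
\[
k=K\exp(-\varepsilon^{-q}),\qquad D=\tfrac32B\cap\{w<k\}.
\]
It suffices to prove $k\le C\lambda_B$, so we may assume $k\ge1$.

\textbf{First step:} $D$ has small measure and carries little flux. We have
\begin{equation}\label{log}
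\int_{\frac32B\cap\{w<K\}}\frac{\E}{G^-(\min\{w,T\})}\dx\le Cr^n .
\end{equation}
In case (1) this follows from (a) and \eqref{good}, because $K\le CT$ by \eqref{one}. In case (2), use (a) and \eqref{good} where $w\le T$, and \eqref{two} where $w>T$.

The function $f=\log^+(K/w)$ vanishes on $\{w\ge K\}$, and $r|\nabla f|\le1+\E/G^-(w)$ on $\{w<K\}$ by \eqref{Y2}. So \eqref{SP} with $\gamma=\kappa=1$ and \eqref{log} give $\int_{\frac32B}f\dx\le Cr^n$. Since $f>\varepsilon^{-q}$ on $D$,
\[
|D|\le C\varepsilon^qr^n .
\]
Let $t=\min\{k,T\}$. By \eqref{log}, $\int_D\E\dx\le CG^-(t)r^n$. Now \eqref{Y1} at $t/\varepsilon$ and \eqref{good} yield
\[
\int_DF\dx\le\varepsilon^{1-q}h^+(t)|D|+\frac\varepsilon t\int_D\E\dx\le C\varepsilon\,h^-(k)\,r^n .
\]

\textbf{Second step:} we iterate. Let $l=-a-(k-1)r$, so that $\{-u>l\}=\{w<k\}$. For small $\varepsilon$ and any $y\in B$, the first step shows that $(B(y,r/4),l,M)$ is admissible for $-u$, with $M=\max\{1,C\varepsilon h^-(k)\}$. Also $h^{-1}(y,M)\le C+C\varepsilon^{1/(q-1)}k$. Once $\varepsilon$ is fixed small enough, Proposition \ref{iter} with $\nu=0$ gives
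\[
w\ge k-C-C\varepsilon^{1/(q-1)}k\ge k/2-C
\]
on at least half of arbitrarily small balls centered at $y$. By the Lebesgue density theorem, $w\ge k/2-C$ a.e.\ in $B$. Hence $k\le C\lambda_B$.
\end{proof}

\begin{lem}\label{flux}
$\displaystyle r\mu(\tfrac54B)+\int_{\frac43B}F\dx\le Cr^n\,h_{2B}^-(\lambda_B)$.
\end{lem}

\begin{proof}
Let $B'$ be any ball with $2B'\subset2B$, and let $\rho$ be its radius. Testing with a cut-off function gives
\begin{equation}\label{cut}
\rho\,\mu(\tfrac54B')\le C\int_{\frac43B'}F\dx ,
\end{equation}
so only the flux has to be estimated. Define $w_{B'}$ and $\lambda_{B'}$ with the same constant $a$, and put
\[
H(B')=h_{2B}^+(\lambda_{B'})\ge c_0^{-1},\qquad S=\sup_{B'}\frac1{H(B')}\int_{B'}F\dx<\infty .
\]
Cover $\frac43B'$ by at most $C(n)$ balls $B''\subset\frac32B'$ of radius $\rho/6$; then $2B''\subset2B$. Lemma \ref{grow}(b) with $\delta=6^{-n}$ gives $\lambda_{B''}\le6\inf_{B''}w_{B'}\le C\lambda_{B'}$. Therefore
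\begin{equation}\label{cover}
\int_{\frac43B'}F\dx\le CS\,H(B').
\end{equation}

Let $0<\delta\le\frac12$, and choose $l$ so that $\{u>l\}=\{w_{B'}>C_\delta\lambda_{B'}\}$. By Lemma \ref{grow}(b), the set $D=B'\cap\{u>l\}$ has measure less than $\delta|B'|$. By \eqref{cut} and \eqref{cover}, the triple $(B',l,1+CSH(B')\rho^{-n})$ is admissible for $u$. On $D$ we apply Lemma \ref{key}(b). On $B'\setminus D$ we apply Lemma \ref{grow}(a) and the bound
\[
F\le h^+_{2B'}(w_{B'})\Big(1+\frac{\E}{G^+_{2B'}(w_{B'})}\Big),
\]
which follows from \eqref{Y1}. Together they give
\[
\int_{B'}F\dx\le C\delta^\sigma S\,H(B')+C'_\delta\,\rho^nH(B'),
\]
with $C$ independent of $\delta$. Thus $S\le C\delta^\sigma S+C'_\delta r^n$, and a small $\delta$ yields $S\le Cr^n$. By \eqref{cover},
\[
\int_{\frac43B}F\dx\le Cr^nh_{2B}^+(\lambda_B).
\]

It remains to replace $h^+$ by $h^-$. Let $T=T_{2B}$. In case (1), $\lambda_B\le CT$ by \eqref{one}, so \eqref{good} does this. The same applies in case (2) if $\lambda_B\le T$. If instead $\lambda_B>T$, then \eqref{Y1} with $t=T$, \eqref{good} and \eqref{two} give directly $\int_{2B}F\dx\le Cr^nh_{2B}^-(T)\le Cr^nh_{2B}^-(\lambda_B)$.
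\end{proof}

\section{Wolff potential bounds}

For $j\ge-1$ put $r_j=2^{-j}R$, $B_j=B(x_0,r_j)$ and $m_j=\inf_{B_j}u$. By \eqref{rep}, $m_j$ increases to $u(x_0)$. For $j\ge0$, Lemma \ref{flux} with $B=B_j$ and $a=m_{j-1}$ gives
\begin{equation}\label{scale}
r_j\,\mu(\tfrac54B_j)+\int_{\frac54B_j}F\dx\le Cr_j^n\,h(x_0,\lambda_j),\qquad\lambda_j=1+\frac{m_j-m_{j-1}}{r_j}.
\end{equation}

\subsection{Potential lower bound}

\begin{Th}\label{low}
Under the hypotheses of Theorem \ref{main},
\[
W^\mu_{G(\cdot)}(x_0,R)\le C\Big(u(x_0)-\inf_{B_{2R}}u+2R\Big).
\]
\end{Th}

\begin{proof}
For $r_{j+1}<t\le r_j$, \eqref{scale} gives $g^{-1}\big(x_0,t^{1-n}\mu(B(x_0,t))\big)\le C\lambda_j$. Hence
\[
W^\mu_{G(\cdot)}(x_0,R)\le C\sum_{j\ge0}(r_j+m_j-m_{j-1})=C\big(2R+u(x_0)-m_{-1}\big).\qedhere
\]
\end{proof}

\subsection{Potential upper bound}

\begin{Th}\label{up}
Under the hypotheses of Theorem \ref{main},
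\[
u(x_0)\le C\Big(R+\inf_{B(x_0,R)}u+W^\mu_{G(\cdot)}(x_0,2R)\Big).
\]
\end{Th}

\begin{proof}
By Lemma \ref{grow}(b) with $\delta=\frac12$ and by \eqref{scale}, the triple
\[
\big(B_0,\ m_{-1}+CR\lambda_0,\ Ch(x_0,\lambda_0)\big)
\]
is admissible for $u$ when $C$ is large. Proposition \ref{iter} gives, for every $j\ge0$,
\[
m_j\le m_{-1}+CR\lambda_0+CW^\mu_{G(\cdot)}(x_0,2R).
\]
Since $m_{-1}\le m_0$ and $R\lambda_0\le R+m_0$, the result follows as $j\to\infty$.
\end{proof}

Theorems \ref{low} and \ref{up} together prove Theorem \ref{main}.

\begin{rms}\label{rem}
\leavevmode
\begin{enumerate}
\item[1)] Formula \eqref{rep}, applied at every point, does define a lower semicontinuous representative of $u$. Semicontinuity is immediate. At a Lebesgue point $x_0$, the limit $m$ of the $m_j$ is at most the Lebesgue value. Conversely, Lemma \ref{grow}(b) gives $u\le m_{j-1}+Cr_j\lambda_j$ on half of $B_j$, and this bound tends to $m$. For this representative, pointwise and essential infima over balls agree.

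\item[2)] In \cite{BK} the choice of representative is expressed by asking that $u$ be lower semicontinuous at $x_0$. Any such value is at most \eqref{rep}, so it obeys the upper bound. For the lower bound the assumption has to be read as \eqref{rep}. For instance, $|x|^{-1/4}$, given the value $0$ at the origin, is a lower semicontinuous supersolution of the Laplace equation in the unit ball of $\R^3$, and its potential at the origin is infinite.

\item[3)] In the arXiv version of \cite{BK}, the proof of the lower bound (Theorem 5.6 there) estimates the cut-off term through the gradient of a truncation of $u$. This leaves out the flux on the set where $u$ exceeds the truncation level. Lemma \ref{flux} controls that part as well.
\end{enumerate}
\end{rms}

\end{document}
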